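\documentclass[12pt]{article}

\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Largest Hermitian Hulls of Generalized Reed--Solomon Codes and Their Applications to EAQECCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the largest dimension $L_q(n,k)$ of the Hermitian hull of an $[n,k]$ generalized Reed--Solomon (GRS) code over $\F_{q^2}$, where $q>2$. Every smaller dimension also occurs. For all $n\le q^2$ and $k\le n/2$ we prove that
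\[
L_q(n,k)=\frac{k(n-k)}{n}\Big(1+O\Big(\frac qn+\frac n{q^2}\Big)\Big),
\]
and we show that both error terms are needed. When $n/q\to\infty$, we have $L_q(n,k)\sim k(n-k)/n$ if and only if $k\|q^2/n\|=o(q^2)$, where $\|\cdot\|$ is the distance to the nearest integer. We also determine $L_q(n,k)$ exactly when $n=q^2$, and when $n\mid q^2$ and $q\mid k$. As an application, for every length $n$ with $n/q\to\infty$ and $n/q^2\to0$, we obtain MDS entanglement-assisted quantum error-correcting codes (EAQECCs) of distance $k+1$ that use $k^2/n+o(k)$ maximally entangled states. This is optimal for the Hermitian construction from GRS codes.
\end{abstract}

\section{Introduction}

The Hermitian hull of a linear code $\cC$ over $\F_{q^2}$ is the subcode $Hull_H(\cC)=\cC\cap\cC^{\perp_H}$. Its dimension governs the entanglement-assisted quantum error-correcting codes (EAQECCs) of Brun \emph{et al.} \cite{BDH06}. By a result of Guenda \emph{et al.} \cite{GJG18}, an $[n,k]$-MDS code with $k\le n/2$ and a hull of dimension $\ell$ gives an MDS EAQECC of distance $k+1$ that uses $k-\ell$ maximally entangled states. One therefore wants MDS codes with large hulls.

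Fang, Fu, Li and Zhu \cite{FFLZ20} constructed generalized Reed--Solomon (GRS) codes and extended GRS codes whose Hermitian hulls take all or almost all dimensions between $0$ and $k$. Their lengths $n>q$ come from cosets of additive and multiplicative subgroups, and their dimensions are at most about $\frac{n+q}{q+1}$. They proposed the range $\frac{n+q}{q+1}<k\le\frac n2$ as a problem. For $q>2$, the dimension of the hull can be lowered at will by passing to an equivalent code \cite{C22,LEGL24}. For GRS codes the problem is thus to find the largest possible dimension, which we denote by $L_q(n,k)$.

Several lower bounds are known. Pereira \emph{et al.} \cite{PPLA21} computed the hull of the Reed--Solomon code of length $q^2$. For general lengths, Chen \cite{C22} obtained hulls of dimension roughly $k(n-k)/q^2$. The explicit bounds of Sok \emph{et al.} \cite{SEL25} have the same main term, and they found larger hulls on some multiplicative subgroups. Further families of special lengths were treated in \cite{Lao,LSEL24,WZ24}. In the other direction, Ball \cite{B21} proved that $L_q(n,k)<k$ when $k>q$, and Ball and Vilar \cite{BV22} determined the least $n$ with $L_q(n,k)=k$. We know of no earlier upper bound that separates $L_q(n,k)$ from $k$ by a constant factor.

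In this paper, we determine $L_q(n,k)$ asymptotically over the whole range $k\le n/2$, with no arithmetic condition on $n$. Our main result (Theorem \ref{thm:main}) is that, for all $n\le q^2$,
\begin{equation}\label{eq:main}
L_q(n,k)=\frac{k(n-k)}{n}\Big(1+O\Big(\frac qn+\frac n{q^2}\Big)\Big)
\end{equation}
with an absolute implied constant. When $n/q$ and $q^2/n$ are large, this improves the lower bound of \cite{C22} by a factor of about $q^2/n$, and it shows that no GRS code does asymptotically better. The upper bound comes from a convexity argument. The codes are evaluated on the points that split completely in an elliptic cover of the projective line.

One might expect that $L_q(n,k)\sim k(n-k)/n$ whenever $n/q\to\infty$. This is false. There is an integrality obstruction (Theorem \ref{thm:upper}), and we prove that it is the only obstruction (Theorem \ref{thm:iff}). For example, if $n\sim\nu q^2$ with $\nu>0$ and the rate is fixed, then the asymptotic formula holds exactly when $1/\nu$ is an integer. Finally, we find the exact value of $L_q(n,k)$ for $n=q^2$, and for $n\mid q^2$ and $q\mid k$ (Theorem \ref{thm:exact}).

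Section 2 fixes the notation and states the results that we quote. Section 3 contains the bounds and the constructions. They are applied to EAQECCs in Section 4, and Section 5 lists what remains open.

\section{Preliminaries}

Throughout, $q=p^e>2$ is a power of a prime $p$, and $K=\F_{q^2}$. For an integer $a$, let $P_a$ be the space of polynomials in $K[x]$ of degree less than $a$, so that $P_a=0$ for $a\le0$. The distance from a real number $\theta$ to the nearest integer is written $\|\theta\|$. Implied constants are absolute unless a subscript indicates otherwise.

The Hermitian inner product on $K^n$ is $\sum_i u_iv_i^q$. For a set $X\subseteq K$ of size $n$, a map $v:X\to K^*$ and $1\le k\le n$, the GRS code
\[
GRS_k(X,v)=\{(v(\xi)f(\xi))_{\xi\in X}: f\in P_k\}
\]
is an $[n,k]$-MDS code. Let $L_q(n,k)$ be the largest dimension of the Hermitian hull of such a code, and put
\[
c_q(n,k)=k-L_q(n,k).
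\]
The Hermitian dual of a GRS code is a GRS code with the same hull, so it suffices to consider $k\le n/2$.

We call a map $\lambda:K\to\F_q$ a \emph{weight}. For $a,b\ge0$, let $r_\lambda(a,b)$ be the rank of the pairing
\[
\langle f,g\rangle_\lambda=\sum_{\xi\in K}\lambda(\xi)f(\xi)g(\xi)^q,\qquad f\in P_a,\ g\in P_b .
\]
If $\lambda$ is the indicator function $1_Z$ of a set $Z$, we write $r_Z$. If $\lambda=v^{q+1}$ on $X$ and $\lambda=0$ elsewhere, the hull of $GRS_k(X,v)$ has dimension $k-r_\lambda(k,k)$. Since the norm map $K^*\to\F_q^*$ is onto, $c_q(n,k)$ is the minimum of $r_\lambda(k,k)$ over all weights whose support has size $n$. The following properties are immediate.
\begin{description}
\item[(R1)] Increasing $a$ or $b$ by one increases $r_\lambda(a,b)$ by $0$ or $1$.
\item[(R2)] We have $r_{\lambda+\mu}\le r_\lambda+r_\mu$. Changing $\lambda$ at one point changes $r_\lambda$ by at most $1$.
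\item[(R3)] If $\mu(\xi)=\lambda(\xi)F(\xi)G(\xi)^q$ with nonzero $F,G\in K[x]$, then $r_\mu(a,b)\le r_\lambda(a+\deg F,b+\deg G)$.
\item[(R4)] Composing $\lambda$ with an affine bijection $\xi\mapsto\alpha\xi+\beta$ of $K$ does not change $r_\lambda$.
\end{description}

The next lemma is known \cite{C22,LEGL24}. We include a short proof.

\begin{lemma}\label{lem:all}
An $[n,k]$ GRS code over $K$ with a Hermitian hull of dimension $\ell$ exists if and only if $0\le\ell\le L_q(n,k)$.
\end{lemma}

\begin{proof}
Take a weight with $r_\lambda(k,k)=c_q(n,k)$ whose support $X$ has size $n$. By the Cauchy--Binet formula, the determinant of the pairing on $P_k\times P_k$ is a nonzero multilinear polynomial in the values $\lambda(\xi)$, $\xi\in X$. Since $|\F_q^*|\ge2$, some weight with support $X$ has rank $k$. We pass from one weight to the other one point at a time and use (R2).
\end{proof}

For $\xi\in X$, put $u_X(\xi)=\prod_{\xi'\in X\setminus\{\xi\}}(\xi-\xi')^{-1}$. We recall the standard description of the dual of a Reed--Solomon code.

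\begin{lemma}\label{lem:dual}
Let $|X|=n$ and $0\le b\le n$. A map $w:X\to K$ satisfies $\sum_{\xi\in X}w(\xi)\xi^j=0$ for $0\le j<b$ if and only if $w(\xi)=u_X(\xi)g(\xi)$ for some $g\in P_{n-b}$. This $g$ is unique.
\end{lemma}

We use the Riemann--Roch theorem, the Hurwitz genus formula and the Hasse--Weil bound as in \cite{S09}. We also need the following two results.

\begin{lemma}[Trace formula, \cite{F78}]\label{lem:trace}
Let $Y$ be a projective variety over $\F_Q$ and $\mathcal F$ a coherent sheaf on $Y$. Let $\varphi$ be an additive endomorphism of $\mathcal F$ with $\varphi(cs)=c^Q\varphi(s)$ for local sections $c$ of $\cO_Y$ and $s$ of $\mathcal F$. Then, in $\F_Q$,
\[
\sum_{P\in Y(\F_Q)}\tr(\varphi\mid\mathcal F_P/\mathfrak m_P\mathcal F_P)=\sum_i(-1)^i\tr(\varphi\mid H^i(Y,\mathcal F)).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1]{W69}}]\label{lem:water}
Let $Q$ be a power of $p$, and let $N$ be an integer with $|N-Q-1|\le2\sqrt Q$ and $N\not\equiv1\pmod p$. Then some elliptic curve over $\F_Q$ has exactly $N$ rational points.
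\end{lemma}

\section{Bounds and Constructions}

In this section, we first bound the hull of an arbitrary GRS code. We then construct codes that approach the bound, and we end with two cases in which $L_q(n,k)$ can be found exactly.

\subsection{An Upper Bound on the Dimension of the Hermitian Hull}

Fix a weight $\lambda$ whose support $X$ has size $n$, and define
\[
\cM=\{(f,g)\in K[x]^2:\ \lambda(\xi)f(\xi)=u_X(\xi)^q\,g(\xi^q)\text{ for all }\xi\in X\}.
\]
For integers $a,b$, put $M(a,b)=\cM\cap(P_a\times P_b)$ and $h(a,b)=\dim M(a,b)$. Lemma \ref{lem:dual}, applied to the set $\{\xi^q:\xi\in X\}$, identifies $M(a,n-b)$ with the left kernel of the pairing on $P_a\times P_b$. Hence
\begin{equation}\label{eq:hr}
h(a,n-b)=a-r_\lambda(a,b)\qquad(a\ge0,\ 0\le b\le n).
\end{equation}
In particular the hull has dimension $h(k,n-k)$. We also have
\begin{equation}\label{eq:ends}
h(a,n)=a\quad(a\ge0),\qquad h(a,b)=0\quad(a\le n,\ b\le0).
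\end{equation}

Since $\xi^{q^2}=\xi$ on $X$, the commuting operators
\[
\sigma(f,g)=(xf,x^qg),\qquad \tau(f,g)=(x^qf,xg)
\]
act on $\cM$. Clearly $\cM$ is torsion-free over $K[\sigma]$ and over $K[\tau]$. The next lemma is a form of Castelnuovo's base-point-free pencil trick.

\begin{lemma}\label{lem:convex}
Let $W=M(a,b)$ and $t\ge0$. Then
\begin{align*}
\dim(W+\sigma W+\dots+\sigma^tW)&=h(a,b)+t\big(h(a,b)-h(a-1,b-q)\big),\\
\dim(W+\tau W+\dots+\tau^tW)&=h(a,b)+t\big(h(a,b)-h(a-q,b-1)\big).
\end{align*}
The functions $i\mapsto h(a+i,b+qi)$ and $j\mapsto h(a+qj,b+j)$ are convex on $\mathbb Z$.
\end{lemma}

\begin{proof}
Put $N_i=M(a+i,b+qi)$. For $w\in\cM$, we have $\sigma w\in N_{i+1}$ if and only if $w\in N_i$. Write $W=N_{-1}\oplus W'$. Since $\sigma N_{-1}\subseteq W$,
\[
W+\sigma W+\dots+\sigma^tW=W+\sigma W'+\dots+\sigma^tW'.
\]
The sum on the right is direct, because the nonzero elements of $\sigma^iW'$ lie in $N_i\setminus N_{i-1}$. This proves the first formula. For $t=1$ it gives $\dim N_1\ge2\dim N_0-\dim N_{-1}$, and convexity follows because $(a,b)$ is arbitrary. The same argument applies to $\tau$.
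\end{proof}

\begin{lemma}\label{lem:rank}
For $0\le a,b\le n$, we have
\[
r_\lambda(a,b)\ge\frac{ab-(2a+b)q}{n}.
\]
In particular, $L_q(n,k)\le k(n-k+3q)/n$.
\end{lemma}

\begin{proof}
Let $s=\lfloor b/q\rfloor$, $N=\lceil n/q\rceil$ and $\phi(i)=h(a+i,n-sq+iq)$. By \eqref{eq:ends}, $\phi(s)=a+s$ and $\phi(s-N)=0$. Convexity gives $\phi(0)\le(a+s)(1-s/N)$. By (R1) and \eqref{eq:hr},
\[
r_\lambda(a,b)\ge r_\lambda(a,sq)=a-\phi(0)\ge\frac{as}{N}-s.
\]
Finally, $\frac sN\ge\frac{b-q}{n+q}\ge\frac{b-2q}{n}$, and $s\le\frac bq\le\frac{bq}{n}$ because $n\le q^2$.
\end{proof}

Using $\sigma$ and $\tau$ together, we find a further loss when $q^2/n$ is not close to an integer.

\begin{theorem}\label{thm:upper}
Let $2\le 2k\le n\le q^2$. Then
\[
L_q(n,k)\le\frac{k(n-k+7q)}{n}-\frac1{32}\Big\|\frac{q^2}{n}\Big\|\Big\lfloor\frac{k}{2q+2}\Big\rfloor^2 .
\]
\end{theorem}

\begin{proof}
Put $\theta=q^2/n$, $T=\lfloor k/(2q+2)\rfloor$ and $\alpha=k(n-k+7q)/n$. By Lemma \ref{lem:rank} we may assume that $T\ge1$. For $|i|,|j|\le2T$, let
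\[
M_{i,j}=M(k+i+qj,\ n-k+qi+j),\qquad H(i,j)=\dim M_{i,j}.
\]
We must show that $\|\theta\|T^2\le32(\alpha-H(0,0))$.

We first compare $H$ with a function that is affine in each variable. The integers $a=k+i+qj$ and $b=k-qi-j$ lie in $[0,2k]$. So \eqref{eq:hr} and Lemma \ref{lem:rank} give $H(i,j)\le(a(n-b)+6kq)/n$. There are real numbers $\beta,\gamma$, independent of $i$ and $j$, such that
\[
\frac{a(n-b)}{n}=\frac{k(n-k)}{n}+\beta i+\gamma j+\theta ij+\frac{qi^2+ij+qj^2}{n}.
\]
Here $qi^2+ij+qj^2\le4T^2(2q+1)\le2k^2/q\le kq$. Therefore
\[
H(i,j)\le\Phi(i,j):=\alpha+\beta i+\gamma j+\theta ij .
\]
The function $\Psi=\Phi-H$ is nonnegative, and it is concave in each variable by Lemma \ref{lem:convex}. Thus $\Psi(i,j)\le\Psi(i,j)+\Psi(i,-j)\le2\Psi(i,0)$, and likewise $\Psi(i,0)\le2\Psi(0,0)$. With $B=4(\alpha-H(0,0))$, we obtain
\begin{equation}\label{eq:approx}
\Phi(i,j)-B\le H(i,j)\le\Phi(i,j)\qquad(|i|,|j|\le2T).
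\end{equation}

Next, we construct a concave sequence of integers with slope close to $\theta$. For a finite-dimensional subspace $W\subseteq\cM$, let $\rho(W)$ be the dimension of its $K(\tau)$-span in $\cM\otimes_{K[\tau]}K(\tau)$. This is the rank of the free module $K[\tau]W$, so it equals $\lim_{t\to\infty}\frac1t\dim(W+\dots+\tau^tW)$. By Lemma \ref{lem:convex},
\begin{equation}\label{eq:rho}
\rho(M_{i,j})=H(i,j)-H(i,j-1).
\end{equation}
For $0\le t\le T$, put
\[
W_t=M_{0,0}+\sigma M_{0,0}+\dots+\sigma^tM_{0,0}\subseteq M_{t,0}.
\]
Let $U_t$ be the $K(\tau)$-span of $W_t$, and let $\rho_t=\rho(W_t)$. The operator $\sigma$ is $K(\tau)$-linear and maps $U_t/U_{t-1}$ onto $U_{t+1}/U_t$. Hence the sequence $\rho_t$ is concave.

By \eqref{eq:rho}, convexity and \eqref{eq:approx},
\begin{equation}\label{eq:up}
\rho_t\le\rho(M_{t,0})\le\frac{H(t,T)-H(t,0)}{T}\le\gamma+\theta t+\frac BT .
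\end{equation}
In the same way,
\[
\rho(M_{t,-T})\ge\frac{H(t,-T)-H(t,-2T)}{T}\ge\gamma+\theta t-\frac BT .
\]
Lemma \ref{lem:convex} and \eqref{eq:approx} also give
\[
\dim W_t\ge H(0,0)+t\,\frac{H(0,0)-H(-T,0)}{T}\ge\alpha+\beta t-2B\ge H(t,0)-2B .
\]
The space $M_{t,-T}$ contains at least $\rho(M_{t,-T})-\rho_t$ elements that are $K(\tau)$-independent modulo $U_t$. Their images under $1,\tau,\dots,\tau^{T-1}$ lie in $M_{t,0}$ and are $K$-independent modulo $W_t$. So $T(\rho(M_{t,-T})-\rho_t)\le2B$, and
\begin{equation}\label{eq:down}
\rho_t\ge\gamma+\theta t-\frac{3B}{T}.
\end{equation}

By \eqref{eq:up} and \eqref{eq:down}, the concave sequence $\rho_t-\theta t$, $0\le t\le T$, stays in an interval of length $4B/T$. Its total variation is therefore at most $8B/T$. Each of its $T$ increments has absolute value at least $\|\theta\|$, since the $\rho_t$ are integers. Thus $\|\theta\|T^2\le8B$, as required.
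\end{proof}

\subsection{MDS Codes of Arbitrary Lengths with Large Hermitian Hulls}

We begin with small dimensions, where self-orthogonal codes are available. Such codes go back to Jin \emph{et al.} \cite{JLLX10}.

\begin{lemma}\label{lem:small}
If $k\le q/4$ and $2k\le n\le q^2$, then $c_q(n,k)=0$.
\end{lemma}

\begin{proof}
Split $n$ into $\lceil n/q\rceil\le q$ parts $n_i$ that differ by at most one. Then $2k\le n_i\le q$. Choose sets $X_i$ of size $n_i$ in distinct additive cosets of $\F_q$, and let $\lambda=u_{X_i}$ on $X_i$ and $\lambda=0$ elsewhere. The values of $u_{X_i}$ lie in $\F_q^*$. On $X_i$ the function $\xi^q-\xi$ is constant. So for $f,g\in P_k$, the product $f(\xi)g(\xi)^q$ agrees on $X_i$ with a polynomial in $\xi$ of degree at most $2k-2\le n_i-2$. By Lemma \ref{lem:dual}, $\langle f,g\rangle_\lambda=0$.
\end{proof}

By a \emph{cover} of degree $m$ and genus $\gen$ we mean a Galois extension $K(Y)/K(x)$ of degree $m$ in which the place $\infty$ splits completely, where $Y$ is a smooth, projective, geometrically irreducible curve of genus $\gen$ over $K$. Its \emph{split set} $Z$ consists of the $\xi\in K$ that split completely. An unramified rational point of $Y$ lies over $Z\cup\{\infty\}$, and the different has degree $2\gen-2+2m$. Hence
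\begin{equation}\label{eq:count}
0\le|Y(K)|-m(|Z|+1)\le2\gen-2+2m .
\end{equation}
So $|Z|$ is close to $q^2/m$ when the genus is small. The next lemma shows that such a set nearly attains the bound of Lemma \ref{lem:rank}.

\begin{lemma}\label{lem:cover}
Let $Z$ be the split set of a cover of degree $m$ and genus $\gen$. Then, for all $a,b\ge0$,
\[
r_Z(a,b)\le m\Big(\frac aq+\gen+4\Big)\Big(\frac bq+\gen+4\Big).
\]
\end{lemma}

\begin{proof}
Every function on $K$ is represented in $P_{q^2}$, so we may assume that $a,b\le q^2$. Put $i=\lceil a/q\rceil+2$ and $j=\lceil b/q\rceil+2$. Then $i,j\le2q$, and so
\[
a\le qi-j,\qquad b\le qj-i .
\]
Let $\Gamma$ be the Galois group, and let $D$ be the pole divisor of $x$ on $Y$. It consists of $m$ rational points, which $\Gamma$ permutes simply transitively. Put $V_i=H^1(Y,\cO(-iD))$, and define $V_j$ likewise. By Riemann--Roch, $\dim V_j=mj+\gen-1$. The exact sequence
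\[
\bigoplus_{P\in D}\cO_P/\mathfrak m_P^i\longrightarrow V_i\longrightarrow H^1(Y,\cO)\longrightarrow0
\]
shows that $V_i$ is generated by at most $i+\gen$ elements as a $K[\Gamma]$-module.

For $f\in P_a$ and $G\in\cL(bD)$, consider the additive maps of sheaves
\begin{align*}
\varphi_f&:\cO(-iD)\to\cO(-jD),\quad s\mapsto fs^q,\\
\varphi'_G&:\cO(-jD)\to\cO(-iD),\quad s\mapsto Gs^q .
\end{align*}
The image of $\varphi_f$ lies in $\cO(-(j+1)D)$. The composite $\varphi_f\varphi'_G$ is $s\mapsto fG^qs^{q^2}$. Its local trace is $0$ at the points of $D$, and $f(P)G(P)^q$ at every other rational point $P$. Since $H^0(Y,\cO(-jD))=0$, Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:trace}
\sum_{P\in Y(K)\setminus D}f(P)G(P)^q=-\tr(\varphi_f\varphi'_G\mid V_j).
\end{equation}
The map $V_i\to V_j$ induced by $\varphi_f$ is semilinear, commutes with $\Gamma$, and depends $K$-linearly on $f$. It vanishes as soon as it kills the generators of $V_i$. So the $f$ for which it vanishes form a subspace $N\subseteq P_a$ of codimension at most $(i+\gen)(mj+\gen-1)$. For $f\in N$, the sum in \eqref{eq:trace} is zero for every $G$.

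It remains to descend from $Y$ to $Z$, keeping in mind that $p$ may divide $m$. Fix $P_0\in D$. By Riemann--Roch there is a function $\vartheta\in\cL(2\gen D+P_0)\setminus\cL(2\gen D)$. Exactly one of the functions $\gamma\vartheta$, $\gamma\in\Gamma$, has a pole of order $2\gen+1$ at $P_0$. So $w=\sum_{\gamma\in\Gamma}\gamma\vartheta$ is a polynomial in $x$ of degree $2\gen+1$. Each ramified place of $K(x)$ contributes at least $m/2$ to the degree of the different, so at most $2\gen+4$ points of $K$ ramify.

Suppose that $f\in N$ vanishes at these points, and that $g=wg_1\in P_b$ is a multiple of $w$. Taking $G=\vartheta g_1$ in \eqref{eq:trace}, we obtain
\[
0=\sum_{\xi\in Z}f(\xi)g_1(\xi)^q\Big(\sum_{x(P)=\xi}\vartheta(P)\Big)^q=\sum_{\xi\in Z}f(\xi)g(\xi)^q .
\]
If a pairing vanishes on a product of two subspaces, its rank is at most the sum of their codimensions. Therefore
\begin{align*}
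r_Z(a,b)&\le(i+\gen)(mj+\gen-1)+4\gen+5\\
&\le m\Big(\frac aq+\gen+3\Big)\Big(\frac bq+\gen+3\Big)+m(2\gen+7),
\end{align*}
where we used that $\gen=0$ if $m=1$. This implies the lemma.
\end{proof}

Elliptic curves supply covers of genus one and of every even degree up to $4q$. We call a polynomial $\psi\in K[x]$ \emph{real} if $\psi\ne0$ and $\psi(K)\subseteq\F_q$.

\begin{lemma}\label{lem:ell}
Let $q\ge11$ and $1\le m\le2q$. There is a set $Z\subseteq K$ with the following properties.
\begin{description}
\item[(i)] $\frac{(q-1)^2}{2m}-3\le|Z|\le\frac{(q+1)^2}{2m}$.
\item[(ii)] $r_Z(a,b)\le\frac{2m}{q^2}(a+5q)(b+5q)$ for all $a,b\ge0$.
\item[(iii)] If $m\le2\sqrt q$, then $Z$ is covered by the zeros of at most $2q/m$ real polynomials of degree at most $2q+2$.
\end{description}
\end{lemma}

\begin{proof}
Let $Q=q$ if $m\le2\sqrt q$, and $Q=q^2$ otherwise. The interval in Lemma \ref{lem:water} has length at least $2m$, so it contains two consecutive multiples of $m$. They cannot both be congruent to $1$ modulo $p$. Hence there is an elliptic curve $E$ over $\F_Q$ with a subgroup $A\subseteq E(\F_Q)$ of order $m$.

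The maps $P\mapsto\pm P+P'$ with $P'\in A$ form a group of order $2m$. The quotient of $E$ by this group is $(E/A)/\{\pm1\}$, a projective line. At most $4m$ points of $E$ ramify, and $|E(K)|\ge(q-1)^2>4m$. So we can choose a coordinate $x$ over $K$ on this line such that $\infty$ splits completely. We obtain a cover of degree $2m$ and genus one. Let $Z$ be its split set. Then (i) follows from \eqref{eq:count}, and (ii) from Lemma \ref{lem:cover}.

Now let $Q=q$. Let $\pi$ be the $q$-th power Frobenius map of $E$, and let $\bar x\in K(E)$ be the conjugate of $x$ over $\F_q(E)$. Then $x(P)^q=\bar x(\pi P)$. For $R\in E(\F_q)$, put $y_R(P)=\bar x(R-P)$. This function depends only on the coset $R+A$, and there are at most $2q/m$ such cosets. Both $x$ and $y_R$ are functions of degree two on the elliptic curve $E/A$. So the nine functions $x^iy_R^j$, $0\le i,j\le2$, lie in a Riemann--Roch space of dimension eight. For each coset, fix a nontrivial relation $\sum s_{ij}x^iy_R^j=0$ over $K$. (This is in essence Semaev's third summation polynomial \cite{Se04}.)

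After multiplying the relation by an element of $K\setminus\F_q$ if necessary, we may assume that $s_{ij}+s_{ji}^q\ne0$ for some $i,j$. Since $q>2$, the polynomial
\[
\psi_R(x)=\sum_{0\le i,j\le2}(s_{ij}+s_{ji}^q)\,x^{i+qj}
\]
is then nonzero. Its value at $\xi\in K$ is the trace to $\F_q$ of $\sum s_{ij}\xi^{i+qj}$, so it is real. Every $\xi\in Z$ equals $x(P)$ for some $P\in E(K)$. The point $R=P+\pi P$ lies in $E(\F_q)$ and satisfies $y_R(P)=\xi^q$. Hence $\psi_R(\xi)=0$, which proves (iii).
\end{proof}

To reach a prescribed length we delete points. As in \cite{BV22}, this can be done by multiplying the weight by real polynomials.

\begin{lemma}\label{lem:trim}
Let $\lambda$ be a weight whose support $Z$ has size $n+z$, where $z\ge0$ and $1\le k\le n$.
\begin{description}
\item[(i)] We have $c_q(n,k)\le r_\lambda(k+z,k+z)$.
\item[(ii)] If $Z$ is covered by the zeros of $J$ real polynomials of degree at most $d$, then
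\[
c_q(n,k)\le r_\lambda\big(k+d+\lfloor dJz/n\rfloor,\ k+d\big).
\]
\end{description}
\end{lemma}

\begin{proof}
\textbf{(i)} Let $G$ be a polynomial of degree $z$ with $z$ distinct roots in $Z$, and apply (R3) to the weight $\lambda G^{q+1}$.

\textbf{(ii)} Let the polynomials be $\psi_1,\dots,\psi_J$. Partition $Z$ into possibly empty sets $Z_1,\dots,Z_J$ such that $\psi_i$ vanishes on $Z_i$, and number them so that $|Z_1|\ge\dots\ge|Z_J|$. Let $t\ge0$ be the largest integer for which $F=\psi_1\cdots\psi_t$ has at most $z$ zeros in $Z$. Then $t<J$ and $t|Z|/J\le z$, so $\deg F\le dJz/n$. By maximality, $F$ has more than $z-d$ zeros in $Z$. Thus there is a polynomial $G$ of degree less than $d$ such that $FG$ has exactly $z$ zeros in $Z$. Apply (R3) to the weight $\lambda FG^{q+1}$.
\end{proof}

We can now prove the main result. Since $k/2\le k(n-k)/n\le k$, it is equivalent to \eqref{eq:main}.

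\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every prime power $q>2$ and all $2\le2k\le n\le q^2$,
\[
\Big|L_q(n,k)-\frac{k(n-k)}{n}\Big|\le Ck\varepsilon,\qquad\text{where }\ \varepsilon=\frac qn+\frac n{q^2}.
\]
In particular, for every integer $\ell$ with $0\le\ell\le k(n-k)/n-Ck\varepsilon$, there is an $[n,k]$-MDS code $\cC$ over $\F_{q^2}$ with $\dim(Hull_H(\cC))=\ell$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:all} and \ref{lem:rank}, it suffices to show that $c_q(n,k)\le k^2/n+O(k\varepsilon)$. Since $c_q(n,k)\le k$, we may assume that $\varepsilon\le1/100$, so that $100q\le n\le q^2/100$. By Lemma \ref{lem:small}, we may also assume that $q<4k$.

Let $m=\lfloor(q-1)^2/(2n+6)\rfloor$. Using $1/q\le q/n$, we find that
\[
(1-3\varepsilon)\frac{q^2}{n}\le2m\le\frac{q^2}{n}.
\]
Let $Z$ be the set given by Lemma \ref{lem:ell}. Then $n\le|Z|\le n(1+\varepsilon)^2/(1-3\varepsilon)$, so $z=|Z|-n$ satisfies $0\le z\le6\varepsilon n$. Moreover,
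\[
r_Z(a,b)\le\frac{(a+5q)(b+5q)}{n}.
\]

If $n\le q^{3/2}$, then $z\le12q$. Lemma \ref{lem:trim} (i) gives
\[
c_q(n,k)\le\frac{(k+17q)^2}{n}=\frac{k^2}{n}+O\Big(\frac{kq}{n}\Big).
\]

If $n>q^{3/2}$, then $m<\sqrt q$. By Lemma \ref{lem:ell} (iii), we can apply Lemma \ref{lem:trim} (ii) with $d=2q+2$ and $J\le2q/m$. Here $dJ=O(n)$ and $q\le\varepsilon n$. Hence
\[
c_q(n,k)\le\frac{(k+O(\varepsilon n))(k+O(q))}{n}=\frac{k^2}{n}+O(k\varepsilon).\qedhere
\]
\end{proof}

\begin{remark}
Both terms of $\varepsilon$ have the right order. If $n\ge q\ge4$ and $k=\lfloor q/4\rfloor$, then $L_q(n,k)=k$ by Lemma \ref{lem:small}, and this exceeds $k(n-k)/n$ by at least $kq/(8n)$. If $n/q^{3/2}$ is large, $\|q^2/n\|\ge1/4$ and $k=\lfloor n/2\rfloor$, then by Theorem \ref{thm:upper}, $L_q(n,k)$ falls below $k(n-k)/n$ by at least a constant times $kn/q^2$.
\end{remark}

\subsection{MDS Codes of Lengths Proportional to $q^2$}

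Theorem \ref{thm:main} gives no asymptotic formula when $n$ is proportional to $q^2$. We now show that the only obstruction to such a formula is the one found in Theorem \ref{thm:upper}.

\begin{theorem}\label{thm:iff}
Let $(q,n,k)$ run through a sequence with $2\le2k\le n\le q^2$ and $n/q\to\infty$. Then
\[
L_q(n,k)\sim\frac{k(n-k)}{n}\quad\text{if and only if}\quad\frac{k}{q^2}\Big\|\frac{q^2}{n}\Big\|\to0 .
\]
\end{theorem}

\begin{proof}
Note that $q\to\infty$ and $kq/n=o(k)$. Suppose that $k\|q^2/n\|\ge\delta q^2$ on a subsequence, where $\delta>0$. Then $k/q\to\infty$, and Theorem \ref{thm:upper} gives $L_q(n,k)\le k(n-k)/n-(\delta/128-o(1))k$ on that subsequence. So the condition is necessary.

Now assume the condition. By Lemma \ref{lem:rank}, it suffices to prove that $c_q(n,k)\le k^2/n+o(k)$. Passing to subsequences, we may assume that $n/q^2\to\nu$ and $k/q^2\to\kappa$. By Theorem \ref{thm:main} and Lemma \ref{lem:small}, we may also assume that $\nu>0$ and $q<4k$.

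\textbf{Case 1: $\kappa>0$.} The condition forces $\nu=1/m$ for an integer $m$. We construct a cover of degree $m$ and genus $O_m(1)$. Write $m=p^im'$ with $p\nmid m'$. Choose $1\le d\le m$ with $m'\mid q^{2d}-1$, and an irreducible $F\in K[x]$ of degree $d$. The cyclotomic function field of modulus $F$ is cyclic of degree $q^{2d}-1$ over $K(x)$, has constant field $K$, and is unramified outside $F$ and $\infty$ \cite[Chapter 12]{R02}. Its subfield of degree $m'$ is tamely ramified, so it has genus $O_m(1)$.

For large $q$, the field $K$ has an additive subgroup $V$ of order $p^i$. The equation $\prod_{v\in V}(y-v)=x$ defines an abelian extension of $K(x)$ of degree $p^i$ and genus $0$. The compositum of our two extensions is abelian of degree $m$. Its constant field is $K$, because every subextension of prime degree lies in one of the two factors. Its genus is $O_m(1)$ by Castelnuovo's inequality \cite[Theorem 3.11.3]{S09}. For large $q$ some rational place of $K(x)$ splits completely in it, and we move that place to $\infty$.

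By \eqref{eq:count} and the Hasse--Weil bound, the split set $Z$ has size $q^2/m+O_m(q)=n+o(k)$. We add or delete $o(k)$ points. By (R2) and Lemma \ref{lem:cover},
\[
c_q(n,k)\le m\big(k/q+O_m(1)\big)^2+o(k)=k^2/n+o(k).
\]

\textbf{Case 2: $\kappa=0$.} Fix $\eta>0$. We claim that there is a constant $\Lambda$ such that, far enough along the sequence, some weight $\lambda$ with support of size $n+z$ satisfies
\begin{equation}\label{eq:claim}
0\le z\le\frac{\eta q^2}{\Lambda},\qquad r_\lambda(a,b)\le\frac{\Lambda}{q^2}(a+5q)(b+5q)\quad(a,b\ge0).
\end{equation}
Assume this for the moment. The zeros of the $q$ real polynomials $x^q+x-t$, $t\in\F_q$, cover $K$. So Lemma \ref{lem:trim} (ii) gives
\[
c_q(n,k)\le\frac{\Lambda}{q^2}\Big(k+6q+\frac{q^2z}{n}\Big)(k+6q)\le\Big(\frac\eta\nu+o(1)\Big)25k .
\]
As $\eta$ is arbitrary, $c_q(n,k)=o(k)$.

If $\nu=1$, the claim holds with $\lambda=1$ and $\Lambda=1$, by Lemma \ref{lem:cover} for the trivial cover. Let $\nu<1$. Put $\Pi_0=1$, and let $m_i$ be the least positive integer for which
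\[
\Pi_i:=\Pi_{i-1}\Big(1-\frac1{2m_i}\Big)>1-\nu .
\]
The products stay above $1-\nu>0$, so $m_i\to\infty$. If $m_i\ge2$, minimality gives
\[
\Big(1-\frac1{2m_i}\Big)\Big(1-\frac1{2m_{i+1}}\Big)>1-\frac1{2m_i-2},
\]
and hence $m_{i+1}>(m_i-1)^2$. Therefore $m_1+\dots+m_s=O_\nu(m_s)$. Take $s$ large and replace $m_s$ by $m_s-2$. This lowers $\Pi_s$ by $O(m_s^{-2})$ and makes it strictly less than $1-\nu$. So, for a suitable $s$, the modified numbers satisfy
\[
\nu<\nu':=1-\prod_{i=1}^s\Big(1-\frac1{2m_i}\Big)<\nu+\frac\eta\Lambda,\qquad\text{where }\Lambda=2(m_1+\dots+m_s).
\]

Let $Z_i$ be the set given by Lemma \ref{lem:ell} for $m_i$. For any $U,Z\subseteq K$ and a uniformly random affine bijection $\omega$ of $K$, the events $\omega(\xi)\in U$, $\xi\in Z$, have nonpositive pairwise covariances, since the affine group is $2$-transitive. So $|U\cap\omega(Z)|$ has mean $|U||Z|/q^2$ and variance at most $q^2$, and for some $\omega$ it is within $q$ of its mean. Applying this successively, we replace the $Z_i$ by affine images whose union has size $(\nu'+o(1))q^2$.

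For $q>2^s$, we can choose $t_1,\dots,t_s\in\F_q$ one at a time so that no nonempty subfamily has sum zero. The support of $\lambda=\sum_it_i1_{Z_i}$ is then the union of the $Z_i$. Now \eqref{eq:claim} follows from (R2), (R4) and Lemma \ref{lem:ell} (ii).
\end{proof}

\subsection{MDS Codes from Additive Subgroups}

Additive subgroups are among the evaluation sets used in \cite{FFLZ20}. They turn out to be exactly optimal for dimensions divisible by $q$. In Part (ii) below, the hull of the Reed--Solomon code itself was computed in \cite{PPLA21}. The new statement is that no choice of multipliers gives a larger hull.

\begin{theorem}\label{thm:exact}
Let $1\le k<n\le q^2$.
\begin{description}
\item[(i)] If $n\mid q^2$ and $q\mid k$, then $L_q(n,k)=k(n-k)/n$.
\item[(ii)] If $n=q^2$ and $k=sq+t$ with $0\le t<q$, then
\[
L_q(q^2,k)=k-s^2-\max\{0,\ 2(s+t-q)+1\}.
\]
\end{description}
In both cases the maximum is attained by $GRS_k(X,1)$ for every additive subgroup $X\subseteq K$ of order $n$.
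\end{theorem}

\begin{proof}
\textbf{(i)} Write $k=sq$ and $n-k=s'q$. For any weight with support of size $n$, let $\phi(i)=h(k+i,n-k+qi)$ and $\delta=\phi(0)-\phi(-1)$. By \eqref{eq:ends}, $\phi(-s')=0$ and $\phi(s)=(q+1)s$. Convexity gives
\[
\phi(0)\le\delta s',\qquad\phi(0)\le(q+1-\delta)s .
\]
Since $qk/n$ is an integer, either $\delta\le qk/n$ or $\delta\ge qk/n+1$. In both cases $\phi(0)\le k(n-k)/n$.

Now let $X$ be an additive subgroup of order $n=p^d$, and let $\lambda=1_X$. Then $u_X$ is constant. So $h(k,n-k)$ is the dimension of the space of functions on $X$ that are polynomials of degree less than $k$ in $x$, and also polynomials of degree less than $n-k$ in $y=x^q$.

The additive maps $X\to K$ form a $K$-space with the two bases $(x^{p^i})_{0\le i<d}$ and $(y^{p^i})_{0\le i<d}$. Any two complete flags have a common adapted basis. Hence there are a basis $z_0,\dots,z_{d-1}$ and a permutation $\varpi$ of $\{0,\dots,d-1\}$ such that $z_i$ has degree $p^i$ in $x$ and degree $p^{\varpi(i)}$ in $y$. Recall that $q=p^e$. For $i\ge e$, the function $x^{p^i}=y^{p^{i-e}}$ has a nonzero coefficient at $z_i$, so $\varpi(i)\le i-e<e$.

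The $n$ products $\prod_iz_i^{a_i}$ with $0\le a_i<p$ have degree $\sum a_ip^i$ in $x$ and degree $\sum a_ip^{\varpi(i)}$ in $y$. In particular they are linearly independent. The condition $\sum a_ip^i<k$ holds for a fraction $k/n$ of them, and it involves only the $a_i$ with $i\ge e$. The condition $\sum a_ip^{\varpi(i)}<n-k$ holds for a fraction $(n-k)/n$, and it involves only the $a_i$ with $\varpi(i)\ge e$. These two sets of indices are disjoint. So $k(n-k)/n$ of the products satisfy both conditions.

\textbf{(ii)} For any weight with support $K$, we have $r_\lambda(jq,jq)\ge j^2$ for $0\le j\le q$. This is Part (i) for $0<j<q$, and it is clear for $j=0$ and $j=q$. By (R1),
\[
r_\lambda(k,k)\ge\max\{s^2,\ (s+1)^2-2(q-t)\}=s^2+\max\{0,\ 2(s+t-q)+1\}.
\]
For $\lambda=1$, we use the identities $x^{i+qj}=y^{j+qi}$ on $K$, where $0\le i,j<q$. Of the $k$ monomials with $i+qj<k$, all lie in the hull except those with $j+qi\ge q^2-k$. Put $i'=q-1-i$. The exceptions correspond to the pairs $(i',j)\in\{0,\dots,s\}^2$ such that $j=s$ implies $i'\ge q-t$, and $i'=s$ implies $j\ge q-t$. There are $s^2+\max\{0,2(s+t-q)+1\}$ such pairs.
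\end{proof}

\begin{remark}
The extra coordinate of an extended GRS code changes the pairing by a form of rank one. So the largest hull dimension of an extended GRS code of length $q^2+1$ differs from the value in Theorem \ref{thm:exact} (ii) by at most one.
\end{remark}

\section{Applications to EAQECCs}

An $[[n,k',d;c]]_q$ EAQECC encodes $k'$ qudits into $n$ qudits, has minimum distance $d$, and uses $c$ maximally entangled states. When $d\le\frac{n+2}{2}$, it satisfies the Singleton bound $n+c-k'\ge2(d-1)$, and it is called MDS if equality holds. We use the Hermitian construction of \cite{BDH06,GJG18} in the form given in \cite{FFLZ20}.

\begin{lemma}\label{lem:ea}
An $[n,k]$-MDS code over $\F_{q^2}$ with $k\le n/2$ and a Hermitian hull of dimension $\ell$ yields an $[[n,n-k-\ell,k+1;k-\ell]]_q$ MDS EAQECC.
\end{lemma}

Together with Lemmas \ref{lem:all} and \ref{lem:rank} and Theorem \ref{thm:main}, this gives the following result.

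\begin{theorem}\label{thm:ea}
Let $q>2$ be a prime power and $2\le2k\le n\le q^2$. Applied to GRS codes, Lemma \ref{lem:ea} yields an $[[n,n-2k+c,k+1;c]]_q$ MDS EAQECC if and only if $c_q(n,k)\le c\le k$. Moreover,
\[
\frac{k^2}{n}-\frac{3kq}{n}\le c_q(n,k)\le\frac{k^2}{n}+Ck\Big(\frac qn+\frac n{q^2}\Big).
\]
\end{theorem}

\begin{remark}
Suppose that $n/q\to\infty$, $n/q^2\to0$ and $k/n\to\delta\in(0,\frac12]$. Theorem \ref{thm:ea} gives MDS EAQECCs whose relative distance tends to $\delta$, whose rate tends to $(1-\delta)^2$, and for which $c/n\to\delta^2$. In this range, a hull of dimension about $k(n-k)/q^2$ gives only $c/n\to\delta$.
\end{remark}

Table 1 lists some codes obtained from Theorem \ref{thm:exact}. In each of them, $c$ is the least value that Lemma \ref{lem:ea} can give from a GRS code of that length and dimension.

\begin{table}[htbp]
\centering
\caption{MDS EAQECCs from Theorem \ref{thm:exact}}
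\begin{tabular}{cccc|c}
\hline
$q$ & $n$ & $k$ & $L_q(n,k)$ & MDS EAQECC\\
\hline
7 & 49 & 20 & 13 & $[[49,16,21;7]]_{7}$\\
9 & 27 & 9 & 6 & $[[27,12,10;3]]_{9}$\\
16 & 64 & 32 & 16 & $[[64,16,33;16]]_{16}$\\
16 & 128 & 48 & 30 & $[[128,50,49;18]]_{16}$\\
25 & 125 & 50 & 30 & $[[125,45,51;20]]_{25}$\\
27 & 243 & 81 & 54 & $[[243,108,82;27]]_{27}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

We have shown that the largest Hermitian hull of an $[n,k]$ GRS code over $\F_{q^2}$ has dimension $k(n-k)/n$, up to a relative error $O(q/n+n/q^2)$ in which both terms are needed. For $n/q\to\infty$, we have determined exactly when the relative error tends to zero. This gives an asymptotic answer, for GRS codes, to the problem proposed in \cite{FFLZ20}.

Our results do not give the asymptotic value of $L_q(n,k)$ at a fixed rate when $n/q$ tends to a constant greater than one, or when $q^2/n$ tends to a number that is not an integer, apart from the cases covered by Lemma \ref{lem:small} and Theorem \ref{thm:exact}. Our upper bounds use the polynomial structure of GRS codes. They make no claim about other MDS codes or about other constructions of EAQECCs.

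\end{document}
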